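\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eop}{\hfill\rule{5pt}{5pt}\medskip}

\title{The convex hull and the cone points of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
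\maketitle

\noindent{\bf Abstract.} In every dimension $d\ge2$, the convex hulls of the range of super-Brownian motion and of its support at a fixed time have $C^1$ boundaries. We find the Hausdorff dimension of the cone points of both sets, by an explicit formula in the case of the planar range. The hull of the support does have corners at a set of exceptional times of dimension one.

\medskip
{\footnotesize\noindent AMS 2020 {\it subject classifications}. Primary 60J68, 60D05. Secondary 28A78, 35J61, 52A22.}

\section{Introduction}\label{intro}

Let $(X_t,t\ge0)$ be super-Brownian motion in $\R^d$, $d\ge2$, started from the finite measure $\mu$ under $\Pe_\mu$. The branching rate is one, so for bounded $\phi\ge0$,
\begin{equation}\label{LF}
\Ee_\mu\bigl(e^{-X_t(\phi)}\bigr)=e^{-\mu(u_t)},\qquad\frac{\partial u}{\partial t}=\frac{\Delta u}2-\frac{u^2}2,\quad u_0=\phi.
\end{equation}
Under $\Pe_\mu$ the process is the sum of a Poisson collection of clusters with intensity $\int\N_x\,\mu(dx)$, where $\N_x$ is the canonical measure. Chapter II of \cite{per02} and Chapter IV of \cite{leg99} contain this background. Put
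\[S_t=\text{Supp}(X_t),\qquad\cR=\overline{\textstyle\bigcup_{t>0}S_t}.\]
Unless another law is named, ``a.s.'' will mean both $\Pe_{\delta_0}$-a.s.\ and $\N_0$-a.e.

We study the convex hulls of these compact sets. For a planar Brownian path, L\'evy asserted that the hull has no corners, and a proof may be found in \cite{chm89}. The corresponding question for $d\ge3$ was raised by Eldan \cite{eld14} and answered by Alexander and Eldan \cite{ae19}. Behind the planar result lies the theory of cone points, those points near which the path stays in a wedge with vertex at the point. They were discovered by Burdzy \cite{bur85} and Shimura \cite{shi85}, and Evans \cite{eva85} showed that the two-sided cone points of angle $\alpha>\pi$ have dimension $2-2\pi/\alpha$. As far as we know, the questions of L\'evy and Evans have not been answered for $\cR$ or for $S_t$ in any dimension $d\ge2$. We answer both.

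Call a compact convex set {\it smooth} if it has non-empty interior and a $C^1$ boundary. Hausdorff dimension is denoted by $\dim$, with $\dim\emptyset=0$.

\begin{theorem}\label{smooth}
Fix $t>0$. Almost surely $\conv(\cR)$ is smooth, and so is $\conv(S_t)$ if $X_t\ne0$. In both cases the extreme points form a set of dimension $0$, and the unit normal is not H\"older continuous of any order.
\end{theorem}

By a {\it cone} we mean a non-empty closed set $K\ne\R^d$ which is invariant under positive dilations. A cone is {\it regular} if its interior is non-empty and connected and its boundary is Lebesgue null. For a compact set $A$, let
\[\Theta_K(A)=\{z\in A:A\cap B(z,\delta)\subset z+K\text{ for some }\delta>0\},\qquad\overline\Theta_K(A)=\bigcup_O\Theta_{OK}(A),\]
where $O$ runs over the orthogonal group. Let $m$ be the standard Gaussian law on $\R^d$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(m)$. For Borel $F:\R^d\to[0,\infty]$ set
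\[\cD_F(f)=\int\Bigl(\frac12|\nabla f|^2+Ff^2\Bigr)dm,\qquad\lambda(F)=\inf\{\cD_F(f):f\in W^{1,2}(m),\ \|f\|=1\}.\]
The potentials we need are
\[F_1^K(y)=\N_y(S_1\not\subset K),\qquad F_2^K(y)=\N_y(\cR\not\subset K),\]
and we write $\lambda_j(K)=\lambda(F_j^K)$.

\begin{theorem}\label{conethm}
Let $K$ be a regular cone and fix $t>0$.

\noindent(a) Almost surely,
\[\dim\Theta_K(\cR)=\dim\overline\Theta_K(\cR)=(4-2\lambda_2(K))^+,\]
and these sets are empty if $\lambda_2(K)>2$.

\noindent(b) Almost surely on $\{X_t\ne0\}$,
\[\dim\Theta_K(S_t)=\dim\overline\Theta_K(S_t)=(2-2\lambda_1(K))^+,\]
and these sets are empty if $\lambda_1(K)>1$.

\noindent(c) If $K$ contains a half-space, the same formulas give the dimension of the set of global cone points $\{z\in A:A\subset z+K\}$, for $A=\cR$ and $A=S_t$ respectively.
\end{theorem}

For the planar range the eigenvalue can be computed. Given $\alpha\in(\pi,2\pi)$, there is a unique $w\in(4,6)$ such that
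\begin{equation}\label{angle}
2\int_w^\infty\frac{dx}{\sqrt{P(x)}}=\alpha,\quad\text{where }P(x)=\frac23(x^3-6x^2+g),\quad g=w^2(6-w).
\end{equation}
For $a\ge3$ define
\begin{gather*}
b_2=\tfrac65(a^2-9),\qquad b_1=\tfrac45(a^2-4)b_2,\qquad b_0=(a^2-1)b_1+g,\\
Q_a(x)=x^3+b_2x^2+b_1x+b_0,\qquad\kappa_a=\Bigl(a^2b_0^2+\tfrac23g\bigl(b_0b_2-\tfrac14b_1^2\bigr)\Bigr)^{1/2}.
\end{gather*}

\begin{theorem}\label{planar}
Let $d=2$ and let $K_\alpha$ be a closed wedge of angle $\alpha\in(0,2\pi)$.

\noindent(a) For $j=1,2$, the number $j-\lambda_j(K_\alpha)$ has the sign of $\alpha-\pi$.

\noindent(b) If $\alpha>\pi$, the equation
\begin{equation}\label{quant}
2\kappa_a\int_w^\infty\frac{dx}{Q_a(x)\sqrt{P(x)}}=\pi
\end{equation}
has exactly one root $a\ge3$. This root lies in $(3,4)$, and $\dim\Theta_{K_\alpha}(\cR)=4-a$ a.s.
\end{theorem}

The restriction to a fixed time in Theorem~\ref{smooth} cannot be dropped. Let
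\[\cT_K=\{t>0:S_t\subset z+K\text{ for some }z\in S_t\}.\]

\begin{theorem}\label{times}
(a) Let $K$ be a convex cone with non-empty interior which is not a half-space. Then $1<\lambda_1(K)<2$ and $\dim\cT_K=2-\lambda_1(K)$ a.s.

\noindent(b) Almost surely, the times $t>0$ at which $X_t\ne0$ and $\conv(S_t)$ is not smooth form a Lebesgue null set of dimension $1$.
\end{theorem}

\begin{remark}\rm
(a) Our statements about $\cR$ are invariant under dilations. By scaling they also hold when $\N_0$ is conditioned on $\int_0^\infty X_t(1)dt=1$, that is, for the support of the integrated super-Brownian excursion (ISE).

\noindent(b) When $K$ is the complement of the open positive quadrant, the global cone points form the weak Pareto front of $\cR$. A rough numerical evaluation of \eqref{angle} and \eqref{quant} at $\alpha=3\pi/2$ gives $w\approx4.42$ and a dimension of about $0.76$. Evans' value for a Brownian path is $2/3$. No proof uses these numerical values.

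\noindent(c) If $\lambda_j(K)=j$ the dimension is $0$. We do not decide whether cone points exist in this case, except for a half-space, where they obviously do.
\end{remark}

The earlier work closest to ours is that of Verzani on the planar Brownian snake. In \cite{ver95} he considers cone properties of individual snake paths, and in \cite{ver96} the convex hull of those paths which leave a half-plane at a given point. The constraint here bears on the whole population. The mean perimeter and area of the hull of a planar branching Brownian motion were studied in \cite{dmrz13}. Killed Ornstein--Uhlenbeck operators were used by Mueller, Mytnik and Perkins \cite{mmp17} to describe the boundary of $S_t$ when $d=1$, and the half-line eigenfunction in Lemma~\ref{halfspace} for $j=1$ appears in Hughes and Perkins \cite{hp19}. Exponents for avoiding a single point were obtained from Brownian motion with inverse-square killing by Abraham and Werner \cite{aw97} and by Mytnik and Perkins \cite{mp19}. From the latter paper we also take a zero-one law, Proposition~\ref{zeroone}. Our measures on approximate cone points are in the spirit of Le Gall \cite{leg87}.

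Here is an informal explanation of the exponents. Follow the ancestral line of a typical point $z$ backwards in time. This line is a Brownian path $z+B_s$, and the rest of the population consists of Poisson clusters attached to it. Up to an error $\sqrt\ve$, the point $z$ is a cone point with probability roughly
\[E\exp\Bigl(-\int_\ve^1s^{-1}F_j^K(B_s/\sqrt s)\,ds\Bigr)\approx\ve^{\lambda_j(K)},\]
because $B_s/\sqrt s$ is an Ornstein--Uhlenbeck process in logarithmic time. The support and the range are made of about $\ve^{-1}$ and $\ve^{-2}$ pieces of diameter $\sqrt\ve$, which suggests the dimension $2(j-\lambda_j(K))$. A half-space has $\lambda_j=j$, and any smaller wedge has a strictly larger eigenvalue. For $d\ge3$ a wedge can have uncountably many orientations, none of which contains another, and this is the obstacle to smoothness pointed out in \cite{eld14}. We get around it by thickening $K$. This changes the eigenvalue only slightly and absorbs all small rotations at once.

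Section~\ref{prel} collects the Palm formulas and the spectral estimates. The upper bounds are proved in Section~\ref{secub}, and they lead to Theorem~\ref{smooth} in Section~\ref{secsmooth}. In Section~\ref{secmom} we obtain the lower bounds with positive probability, and in Section~\ref{seclb} with probability one. Theorems~\ref{conethm} and \ref{times} are completed in Section~\ref{secrest}, and Theorem~\ref{planar} in Section~\ref{secplanar}.

\paragraph{Convention on Constants.} The letters $c$ and $C$ stand for positive finite constants which may vary between occurrences. They never depend on the small parameters $r$ and $\ve$.

\section{Preliminaries}\label{prel}

If $X^{(s)}_t(A)=s^{-1}X_{st}(\sqrt sA)$, then
\begin{equation}\label{scaling}
\text{the law of $X^{(s)}$ under $\N_y$ is }s^{-1}\N_{y/\sqrt s}.
\end{equation}
For $t,h>0$ and any unit vector $v$ we have (see \cite{dip89}, \cite{per02})
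\begin{equation}\label{basic}
\N_0(X_t\ne0)=\frac2t,\qquad\N_0\bigl(\max_{x\in\cR}v\cdot x>h\bigr)=\frac6{h^2}.
\end{equation}
In particular
\begin{equation}\label{Fbounds}
F_1^K\le2,\qquad F_1^K(y)\le F_2^K(y)\le C\dist(y,K^c)^{-2},\qquad F_2^K=\infty\text{ on }K^c.
\end{equation}
We also recall that $t\mapsto S_t$ is a.s.\ c\`adl\`ag on $(0,\infty)$ for the Hausdorff metric (Theorem III.1.4 of \cite{per02}).

To {\it decorate} a path $(\xi_s,s\in I)$ means to take a Poisson process of pairs $(s,X')$ with intensity $1_I(s)ds\,\N_{\xi_s}(dX')$ and to form the process $u\mapsto\sum_{s<u}X'_{u-s}$. The following Palm formulas are standard. They come from differentiating the Laplace functional once and twice (see Section 4.1 of \cite{dp91} and Section 4 of \cite{kal13}).

\begin{proposition}\label{palm}
Let $\Phi\ge0$ be measurable.

\noindent(a) If $\xi$ is a Brownian motion on $[0,t]$ from $0$ and $X^\xi$ is its decoration, then
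\[\N_0\Bigl(\int\Phi(z,X)X_t(dz)\Bigr)=E\,\Phi(\xi_t,X^\xi).\]
(b) Under $E^b$ let $\xi^1,\xi^2$ be Brownian motions from $0$ which coincide up to time $b$ and have independent increments afterwards. Let $\hat X$ be the sum of conditionally independent decorations of $\xi^1|_{[0,t_1]}$ and $\xi^2|_{[b,t_2]}$. Then
\[\N_0\Bigl(\iint\Phi(z_1,z_2,X)X_{t_1}(dz_1)X_{t_2}(dz_2)\Bigr)=\int_0^{t_1\wedge t_2}E^b\Phi(\xi^1_{t_1},\xi^2_{t_2},\hat X)\,db.\]
\end{proposition}

Write $A_1(t)=S_t$ and $A_2(t)=\cR$. In (a), the reversed path $B_s=x+\xi_{t-s}-\xi_t$ is a Brownian motion from $x$. The Poisson void probability and \eqref{scaling} therefore give, for a cone $K$ and $\phi\ge0$,
\begin{equation}\label{onepoint}
\N_0\Bigl(\int1(A_j(t)\subset z-x+K)\phi(x-z)X_t(dz)\Bigr)=E_x\Bigl(\phi(B_t)\exp\Bigl(-\int_0^tF_j^K\Bigl(\frac{B_s}{\sqrt s}\Bigr)\frac{ds}s\Bigr)\Bigr).
\end{equation}

Let $(\cF_t)$ be the filtration of $X$. Given $\cF_t$, the descendants of the population at time $t$ form a Poisson collection of clusters with intensity $\int\N_y\,X_t(dy)$. Let $\cA(t,\ve)$ be the finite set of starting points of those clusters which are alive at age $\ve$. If $\Phi(y,X)\ge0$ can only decrease when a cluster is added to $X$, then Mecke's formula and \eqref{basic} imply
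\begin{equation}\label{mecke}
\N_0\Bigl(\sum_{y\in\cA(t,\ve)}\Phi(y,X)\Bigr)\le\frac2\ve\,\N_0\Bigl(\int\Phi(y,X)X_t(dy)\Bigr).
\end{equation}
Fix $\beta<1/2$. By the uniform modulus of continuity of the ancestral paths (Theorem III.1.3 of \cite{per02}), $\N_0$-a.e., for all small enough $\ve=2^{-k}$,
\begin{equation}\label{modulus}
\dist(z,\cA(t,\ve))\le\ve^\beta/2\quad\text{for }t\in\{\ve,2\ve,\dots\},\ t'\in[t+\ve,t+2\ve],\ z\in S_{t'}.
\end{equation}
The same modulus shows that $S_t\to\{0\}$ as $t\downarrow0$.

Next let $\ell$ be a linear form of norm one. For $h>0$, let $Z_h$ be the exit measure from $\{\ell<h\}$ under $\N_0$, let $Y_h=Z_h(1)$, and let $\cE_h$ be the $\sigma$-field generated by the Brownian snake before its paths leave this half-space. The special Markov property (Corollary 2.8 of \cite{leg95}) says that, given $\cE_h$, the clusters issued from the exit points are Poisson with intensity $\int\N_x\,Z_h(dx)$. The part of $\cR$ in $\{\ell>h\}$ comes from these clusters alone.

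\begin{proposition}[Mytnik and Perkins]\label{zeroone}
Let $h_0,c>0$, and let $G$ be an event such that for each $h\ge h_0$, $\N_0(G|\cE_h)\ge c$ a.e.\ on $\{Y_h>0\}$. Then $G$ holds $\N_0$-a.e.\ on $\{Y_{h_0}>0\}$.
\end{proposition}

This is established in the proof of Proposition 7.2 of \cite{mp19} (arXiv numbering), which uses the event only through the stated lower bound. It is shown there that the first zero of $Y$ is announced by stopping times $T_n$, and that the snake is measurable with respect to $\vee_n\cE_{T_n+}$. Martingale convergence then gives $1_G\ge c$.

We turn to the spectral estimates. Let $U$ be the Ornstein--Uhlenbeck process with generator $\cL=\frac12\Delta-\frac12y\cdot\nabla$, and put
\[T_u^Ff(y)=E_y\Bigl(f(U_u)\exp\Bigl(-\int_0^uF(U_s)ds\Bigr)\Bigr).\]
This is a semigroup of symmetric contractions on $L^2(m)$.

\begin{lemma}\label{spectral}
(a) If $0\le F_n\uparrow F$, then $\lambda(F_n)\uparrow\lambda(F)$.

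\noindent(b) $\|T_u^F\|\le e^{-\lambda(F)u}$ for $u>0$.

\noindent(c) If $\lambda(F)<\infty$, there is a $\psi\ge0$ with $\|\psi\|=1$, $\cD_F(\psi)=\lambda(F)$ and $T_u^F\psi=e^{-\lambda(F)u}\psi$.
\end{lemma}
\paragraph{Proof.} (a) We may assume $\lim_n\lambda(F_n)<\infty$. Choose $f_n\ge0$ of norm one with $\cD_{F_n}(f_n)\le\lambda(F_n)+1/n$. The embedding of $W^{1,2}(m)$ in $L^2(m)$ is compact, as the Hermite expansion shows. So a subsequence converges to some $f$ in $L^2(m)$, a.e., and weakly in $W^{1,2}(m)$. Lower semicontinuity and Fatou's lemma give $\cD_F(f)\le\lim_n\lambda(F_n)\le\lambda(F)$. This proves (a) and shows that $f$ is a minimizer.

\noindent(b), (c) For bounded $F$ these follow from the Feynman--Kac formula and the spectral theorem. In general $T_u^{F\wedge n}\to T_u^F$ strongly, by dominated convergence, so (b) follows from (a). For (c), run the above argument with $F_n=F\wedge n$ and $f_n$ its non-negative ground state, and pass to the limit in $T_u^{F_n}f_n=e^{-\lambda(F_n)u}f_n$.
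\eop

\begin{lemma}\label{survival}
Let $0<s_0<s_1$, and let $B$ be a Brownian motion started at a time in $[0,s_0/2]$ from a point $x$ with $|x|\le\sqrt{s_0}$. Then, with $C$ depending only on $d$,
\[E\exp\Bigl(-\int_{s_0}^{s_1}F\Bigl(\frac{B_s}{\sqrt s}\Bigr)\frac{ds}s\Bigr)\le C(s_0/s_1)^{\lambda(F)}.\]
\end{lemma}
\paragraph{Proof.} The process $U_u=B_{s_0e^u}/\sqrt{s_0e^u}$ has generator $\cL$. Its initial value is Gaussian, with mean of length at most $1$ and covariance $\sigma^2I$, where $\frac12\le\sigma^2\le1$. So its density $k$ with respect to $m$ satisfies $\|k\|\le C$. The expectation equals $\langle k,T^F_{\log(s_1/s_0)}1\rangle$, and Lemma~\ref{spectral}(b) applies.
\eop

Eigenvalues will be identified by the classical ground state substitution.

\begin{lemma}\label{ground}
Let $D$ be open and connected. Let $F\ge0$ be finite and continuous on $D$, and infinite a.e.\ on $D^c$. If $D\ne\R^d$, assume $F\ge c\dist(\cdot,D^c)^{-2}$ on $D$. Suppose $\phi\in C^2(D)$ is strictly positive and $\cL\phi-F\phi=-\lambda\phi$. Then $\lambda(F)\ge\lambda$, and any $f\in W^{1,2}(m)$ with $\cD_F(f)=\lambda\|f\|^2$ is a multiple of $\phi1_D$. If also $\int_D(1+F)\phi^2dm<\infty$, then $\lambda(F)=\lambda$.
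\end{lemma}
\paragraph{Proof.} If $f$ has compact support in $D$, integration by parts gives
\begin{equation}\label{gsr}
\cD_F(f)=\lambda\|f\|^2+\frac12\int_D\phi^2|\nabla(f/\phi)|^2dm.
\end{equation}
The lower bound on $F$ lets us choose Lipschitz functions $0\le\chi_n\le1$ with compact support in $D$, eventually equal to $1$ on each compact subset of $D$, such that $|\nabla\chi_n|^2\le C(1+F)$. If $\cD_F(f)<\infty$, then $\cD_F(f\chi_n)\to\cD_F(f)$ by dominated convergence. By Fatou's lemma, \eqref{gsr} holds for $f$ with ``$\ge$'' in place of equality. This gives the first two claims. For the last one, apply \eqref{gsr} to $\phi\chi_n$ and note that $\int\phi^2|\nabla\chi_n|^2dm\to0$.
\eop

For a unit vector $v$ let $H_v=\{y:v\cdot y\ge0\}$. Then $F_j^{H_v}(y)=f_j(v\cdot y)$, where
\[f_j(h)=\N_0\bigl(A_j(1)\text{ meets }\{x:x_1>h\}\bigr).\]
Define $\phi_1(h)=-e^{h^2/2}f_1'(h)$ and $\phi_2(h)=(h^+)^4$.

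\begin{lemma}\label{halfspace}
Let $j=1$ or $2$.

\noindent(a) $f_1$ is smooth and $f_1'<0$. We have $\lambda_j(H_v)\ge j$, and if $\cD_{F_j^{H_v}}(f)=j\|f\|^2$ then $f$ is a multiple of $\phi_j(v\cdot y)$.

\noindent(b) If $v$ and $v'$ are linearly independent, then $\lambda_j(H_v\cap H_{v'})>j$.
\end{lemma}
\paragraph{Proof.} (a) By Lemma~\ref{ground} it is enough to check that $\phi_j>0$ and
\begin{equation}\label{eigen}
\tfrac12\phi_j''-\tfrac h2\phi_j'-f_j\phi_j=-j\phi_j,
\end{equation}
on $\R$ if $j=1$ and on $(0,\infty)$ if $j=2$. For $j=2$ this is immediate, as $f_2(h)=6/h^2$ for $h>0$.

For $j=1$, the Markov property shows that the bounded function $s^{-1}f_1(h/\sqrt s)$ evolves according to the equation in \eqref{LF} for $s>0$. Hence $f_1$ is smooth and $\frac12f_1''+\frac h2f_1'+f_1=\frac12f_1^2$. So $p=-f_1'\ge0$ solves
\[\tfrac12p''+\tfrac h2p'+\tfrac32p-f_1p=0,\]
which is \eqref{eigen} after the substitution $p=e^{-h^2/2}\phi_1$. As $f_1$ decreases from $2$ to $0$, $p$ is not identically zero. A zero of $p\ge0$ would be a double zero, so $p>0$.

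\noindent(b) Let $F=F_j^{H_v\cap H_{v'}}$ and suppose $\lambda(F)\le j$. Take $\psi$ from Lemma~\ref{spectral}(c). Since $F$ dominates both $F_j^{H_v}$ and $F_j^{H_{v'}}$, part (a) shows that $\psi$ is a multiple of $\phi_j(v\cdot y)$ and also of $\phi_j(v'\cdot y)$. This forces $\phi_j$ to be constant. That is false for $j=2$, and for $j=1$ it would give $f_1\equiv1$ by \eqref{eigen}.
\eop

\section{Upper Bounds on the Dimensions}\label{secub}

In this section the cone need not be regular.

\begin{theorem}\label{upper}
Let $K$ be a cone and fix $t_0>0$. Almost surely:

\noindent(a) $\dim\overline\Theta_K(\cR)\le(4-2\lambda_2(K))^+$, and this set is empty if $\lambda_2(K)>2$.

\noindent(b) $\dim\overline\Theta_K(S_{t_0})\le(2-2\lambda_1(K))^+$, and this set is empty if $\lambda_1(K)>1$.

\noindent(c) $\dim\{t>0:\overline\Theta_K(S_t)\ne\emptyset\}\le2-\lambda_1(K)$.
\end{theorem}

For $\eta\in(0,1)$ introduce the thickened cone
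\[K^\eta=\{y:\dist(y,K)\le2\eta\text{ or }|y|\ge1/\eta\},\]
and the potentials
\[F_{1,\eta}(y)=\N_y(S_u\not\subset K^\eta\text{ for all }u\in[1,1+\eta]),\qquad F_{2,\eta}(y)=\N_y(\cR\not\subset K^\eta).\]
The closed sets $K^\eta$ decrease to $K$ as $\eta\downarrow0$, and so $F_{j,\eta}\uparrow F_j^K$. For $j=1$ this uses the continuity of $X$: an open set charged by $X_1$ is charged by $X_u$ for $u$ near $1$.

Now fix $j$ and a real number $\lambda<\lambda_j(K)$. By Lemma~\ref{spectral}(a) we may fix $\eta$ so that $\lambda(F_{j,\eta})\ge\lambda$. Also fix $\rho\in(0,1/2)$ and $\beta\in(0,1/2)$. Put $r=\ve^\beta$ and
\[J=\{x:\dist(x,K)\le r+\eta^2|x|\text{ or }|x|\ge\rho\}.\]
Let $N_2(t,\ve)$ be the number of $y\in\cA(t,\ve)$ for which $\cR\subset y+J$. Let $N_1(t,\ve)$ be the number for which $S_{t'}\subset y+J$ for some $t'\in[t,t+2\ve]$.

\begin{proposition}\label{count}
For all small $\ve$ and all $t\ge\rho^2$, we have $\N_0(N_j(t,\ve))\le C\ve^{2\beta\lambda-1}$, where $C$ does not depend on $t$.
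\end{proposition}
\paragraph{Proof.} Let $s_0=r^2/\eta^2$ and $s_1=\eta^2\rho^2\le t$. Take $\ve$ so small that $s_0<s_1$ and $2\ve\le\eta s_0$. Then
\begin{equation}\label{Jincl}
J\subset\sqrt s\,K^\eta\quad\text{for }s\in[s_0,s_1].
\end{equation}
Indeed, if $\sqrt s\,y\in J$ and $|y|<1/\eta$, then $\sqrt s|y|<\rho$, and so $\dist(y,K)\le r/\sqrt s+\eta^2|y|\le2\eta$.

Apply \eqref{mecke} and Proposition~\ref{palm}(a), and move the origin to $\xi_t$. A cluster attached at time $t-s$ then starts from $B_s=\xi_{t-s}-\xi_t$. Suppose that the condition defining $N_j$ holds, and consider a cluster with $s\in[s_0,s_1]$. If $j=2$, its range lies in $\sqrt sK^\eta$ by \eqref{Jincl}. If $j=1$, its support lies in $\sqrt sK^\eta$ at some age in $[s,s+2\ve]\subset[s,(1+\eta)s]$. By \eqref{scaling}, clusters which violate this requirement occur at rate $s^{-1}F_{j,\eta}(B_s/\sqrt s)$. Lemma~\ref{survival} now gives
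\[\N_0(N_j(t,\ve))\le\frac2\ve\,E_0\exp\Bigl(-\int_{s_0}^{s_1}F_{j,\eta}\Bigl(\frac{B_s}{\sqrt s}\Bigr)\frac{ds}s\Bigr)\le\frac C\ve\Bigl(\frac{s_0}{s_1}\Bigr)^\lambda,\]
as required.
\eop

\paragraph{Proof of Theorem~\ref{upper}.} Under $\Pe_{\delta_0}$ only finitely many clusters survive to a given time or leave a given ball about $0$. So a cone point of $\cR$ or $S_t$ belongs to one of countably many clusters, and is a cone point for that cluster. It therefore suffices to work under $\N_0$.

We first dispose of the origin. The range of $X^\xi$ contains the path $\xi$, which a.s.\ enters every non-empty open cone immediately. By Proposition~\ref{palm}(a), $0\notin\overline\Theta_K(\cR)$ a.e.\ on $\{X_t\ne0\}$ for each $t>0$, and hence a.e.

The orthogonal group is covered by finitely many translates of $\{O:|O-I|\le\eta^2\}$, where $|\cdot|$ is the operator norm. By rotation invariance and a countable union over $\rho$, we need only consider points $z$ of $A=\cR$ or $A=S_{t'}$ such that
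\begin{equation}\label{local}
A\cap B(z,2\rho)\subset z+OK\quad\text{for some $O$ with }|O-I|\le\eta^2.
\end{equation}
Let $I_\rho=[2\rho^2,1/\rho]$. We may further assume that $t'\in I_\rho$ if $A=S_{t'}$, and that $z$ is in the closure of $\cup_{t'\in I_\rho}S_{t'}$ if $A=\cR$.

Let $\ve=2^{-k}$ be small. By \eqref{modulus} there are a multiple $t\in[\rho^2,1/\rho]$ of $\ve$ and a point $y\in\cA(t,\ve)$ with $|y-z|\le r/2$. If $A=S_{t'}$, we take the $t$ for which $t'\in[t+\ve,t+2\ve)$. If $x\in A$ and $|x-y|<\rho$, then \eqref{local} implies
\[\dist(x-y,K)\le r/2+\eta^2|x-z|\le r+\eta^2|x-y|.\]
Thus $A\subset y+J$, and $y$ is counted by $N_j(t,\ve)$.

In (b) only one value of $t$ is involved. By Proposition~\ref{count} the points in question are covered by balls of radius $\ve^\beta$ whose mean number is at most $C\ve^{2\beta\lambda-1}$. By Fatou's lemma, they form a set of dimension at most $(\beta^{-1}-2\lambda)^+$, which is empty if $2\beta\lambda>1$. In (a) there are $O(1/\ve)$ values of $t$, so the bound becomes $(2\beta^{-1}-2\lambda)^+$, and the set is empty if $2\beta\lambda>2$. In (c) the times in question are covered by intervals of length $\ve$ whose mean number is at most $C\ve^{2\beta\lambda-2}$. Let $\beta\uparrow1/2$ and $\lambda\uparrow\lambda_j(K)$ to finish.
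\eop

\begin{corollary}\label{exact}
For $j=1,2$ we have $\lambda_j(H_v)=j$, and the infimum is attained at a multiple of $\phi_j(v\cdot y)$. Moreover $\int h^2|f_1'(h)|\,dh<\infty$.
\end{corollary}
\paragraph{Proof.} A minimizer of $v\cdot x$ over a non-empty compact set $A$ belongs to $\Theta_{H_v}(A)$. So Theorem~\ref{upper} rules out $\lambda_j(H_v)>j$, and the first assertion follows from Lemmas~\ref{halfspace}(a) and \ref{spectral}(c). In particular $\phi_1(v\cdot y)\in L^2(m)$, that is, $\int f_1'(h)^2e^{h^2/2}dh<\infty$. Now apply the Cauchy--Schwarz inequality.
\eop

\section{Proof of Theorem~\ref{smooth}}\label{secsmooth}

Let $A$ be $\cR$ or a non-empty $S_t$. If $v,v'$ are linearly independent, then $H_v\cap H_{v'}$ lies in a rotated copy of one of countably many fixed wedges, namely those with rational dihedral angle in $(0,\pi)$. By Lemma~\ref{halfspace}(b) and Theorem~\ref{upper}, a.s.
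\begin{equation}\label{nowedge}
A\not\subset z+(H_v\cap H_{v'})\quad\text{for all $z\in A$ and all linearly independent }v,v'.
\end{equation}

If $A$ were contained in a hyperplane with normal $v$, we could choose $v'\perp v$ and let $z$ minimize $v'\cdot x$ over $A$, contradicting \eqref{nowedge}. So $\conv(A)$ has non-empty interior.

Suppose that two distinct supporting hyperplanes pass through a point of $\conv(A)$. Their inner normals $v,v'$ are linearly independent. The intersection of $\conv(A)$ with both hyperplanes is a non-empty compact face, so it contains an extreme point $z$ of $\conv(A)$. Extreme points belong to $A$, and \eqref{nowedge} is again contradicted. Hence each boundary point has a unique supporting hyperplane. For a convex body this implies that the boundary is $C^1$ (Section 2.2 of \cite{sch14}).

The set $E$ of extreme points is contained in $\overline\Theta_{H_v}(A)$, which has dimension $0$ by Theorem~\ref{upper} and Corollary~\ref{exact}. Every supporting hyperplane meets $E$, so the unit normal maps $E$ onto the unit sphere. A H\"older image of $E$ would have dimension $0$, while the sphere has dimension $d-1\ge1$.
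\eop

\section{Moment Estimates and Lower Bounds with Positive Probability}\label{secmom}

{\bf In this section and the next, $K$ is a regular cone, $v$ is a unit vector in its interior, and $\ell(x)=-v\cdot x$. If $K$ contains a half-space, we choose $v$ so that $H_v\subset K$.}

\medskip
Fix $j$ and write $F=F_j^K$, $T_u=T_u^F$ and $\lambda=\lambda_j(K)$. By \eqref{Fbounds}, $\lambda$ is finite. For a path $B$ put
\[\Gamma_t(B)=\exp\Bigl(-\int_0^tF(B_s/\sqrt s)\frac{ds}s\Bigr).\]

\begin{lemma}\label{twosided}
(a) If $0\le\gamma<d$, then for all $r,s>0$ and $y\in\R^d$,
\[E_{rv}\bigl(\Gamma_s(B)|B_s-y|^{-\gamma}\bigr)\le Cr^{2\lambda}s^{-\lambda-\gamma/2}.\]
(b) If $L>0$, then for all $r\le1/2$ and $t\in[1,2]$,
\[E_{rv}\bigl(\Gamma_t(B)1(v\cdot B_t\ge L+1)\bigr)\ge cr^{2\lambda}.\]
\end{lemma}
\paragraph{Proof.} (a) We have $E_{rv}(\Gamma_{s/2})\le C(r^2/s)^\lambda$. This follows from Lemma~\ref{survival} with $s_0=r^2$ if $s>2r^2$, and is trivial otherwise. Now use $\Gamma_s\le\Gamma_{s/2}$, the Markov property at time $s/2$, and the bound $\sup_xE_x|B_{s/2}-y|^{-\gamma}\le Cs^{-\gamma/2}$.

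\noindent(b) Let $k$ be the density with respect to $m$ of the measure $E_v(\Gamma_1;B_1\in\cdot)$, and let $q(y)=1(v\cdot y\ge L+1)$. By scaling, the expectation in (b) is at least $\langle k,T_uq\rangle$, where $u=\log(t/r^2)>1$.

Since $K$ is a cone, \eqref{Fbounds} gives $s^{-1}F(y/\sqrt s)\le C\dist(y,K^c)^{-2}$. The interior of $K$ is connected, so a Brownian bridge between two of its points stays in a compact part of it with positive probability. Hence $k>0$ a.e.\ on $K$. In the same way, using paths which end near $(L+2)v$, we get $T_1q>0$ a.e.\ on $K$.

Put $f=k\wedge T_1q$, and take $\psi$ from Lemma~\ref{spectral}(c). If $j=2$, then $\psi=0$ a.e.\ off $K$. If $j=1$, then $F$ is bounded and $\psi=e^\lambda T_1\psi>0$ a.e. In either case $\langle f,\psi\rangle>0$, and
\[\langle k,T_uq\rangle\ge\langle f,T_{u-1}f\rangle=\|T_{(u-1)/2}f\|^2\ge\langle T_{(u-1)/2}f,\psi\rangle^2=e^{-\lambda(u-1)}\langle f,\psi\rangle^2.\]
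This proves (b).
\eop

Write $\Theta^g_K(A)=\{z\in A:A\subset z+K\}$ and $\N^*=\N_0(\cdot\,|X_1\ne0)$.

\begin{proposition}\label{posprob}
Let $L,\gamma>0$. Each of the following events has positive $\N^*$-probability:

\noindent(a) $\dim(\Theta^g_K(\cR)\cap\{\ell\ge L\})\ge\gamma$, if $\gamma<4-2\lambda_2(K)$;

\noindent(b) $\dim(\Theta^g_K(S_1)\cap\{\ell\ge L\})\ge\gamma$, if $\gamma<2-2\lambda_1(K)$;

\noindent(c) $\dim(\cT_K\cap[1,2])\ge\gamma$, if $\gamma<1\wedge(2-\lambda_1(K))$.
\end{proposition}
\paragraph{Proof.} Take $j=2$ in (a) and $j=1$ in (b) and (c). Assume for now that $\gamma<d$, which is automatic in (b) and (c). For $t\in[1,2]$ and $r\le1/2$ let
\[\nu_{r,t}(dz)=r^{-2\lambda}1\bigl(\ell(z)\ge L,\ A_j(t)\subset z-rv+K\bigr)X_t(dz).\]
Apply \eqref{onepoint} with $x=rv$. There $\ell(z)=v\cdot B_t-r$, so Lemma~\ref{twosided}(b) gives
\begin{equation}\label{first}
\N_0(\nu_{r,t}(1))\ge c.
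\end{equation}

Now let $1\le t_1\le t_2\le2$, use Proposition~\ref{palm}(b), and put $s_i=t_i-b$. The reversed paths
\[B^1_s=rv+\xi^1_{t_1-s}-\xi^1_{t_1}\ (s\le t_1),\qquad B^2_s=rv+\xi^2_{t_2-s}-\xi^2_{t_2}\ (s\le s_2)\]
are independent Brownian motions from $rv$, and $\xi^2_{t_2}-\xi^1_{t_1}=B^1_{s_1}-B^2_{s_2}$. We get an upper bound by imposing the first cone condition only on the decoration of $\xi^1|_{[0,t_1]}$, and the second only on that of $\xi^2|_{[b,t_2]}$. Given the paths, these two requirements hold with probability $\Gamma_{t_1}(B^1)\Gamma_{s_2}(B^2)$. Condition on $B^1$ and use Lemma~\ref{twosided}(a) for $B^2$, and then use it for $B^1$ with exponent $0$. For $0\le\gamma'<d$ this gives
\begin{equation}\label{second}
\N_0\Bigl(\iint|z_1-z_2|^{-\gamma'}\nu_{r,t_1}(dz_1)\nu_{r,t_2}(dz_2)\Bigr)\le C\int_0^{t_1}(t_2-b)^{-\lambda-\gamma'/2}db.
\end{equation}

In the three cases define, respectively,
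\[\mu_r=\int_1^2\nu_{r,t}\,dt,\qquad\mu_r=\nu_{r,1},\qquad\mu_r(dt)=1_{[1,2]}(t)\nu_{r,t}(1)\,dt.\]
Let $I_\gamma(\mu)=\iint|x-y|^{-\gamma}\mu(dx)\mu(dy)$. Use \eqref{second} with $\gamma'=\gamma$ in (a) and (b), and with $\gamma'=0$ in (c). In (a) and (c), change variables to $(b,s_1,s_2)$ and integrate first over $0\le s_1\le s_2$. We find that $\N_0(I_\gamma(\mu_r))$ is bounded by a constant times, respectively,
\[\int_0^2s^{1-\lambda-\gamma/2}ds,\qquad\int_0^1s^{-\lambda-\gamma/2}ds,\qquad\int_0^2s^{1-\lambda-\gamma}ds.\]
Each integral is finite under the corresponding hypothesis. The same bounds with $\gamma=0$ give $\N_0(\mu_r(1)^2)\le C$.

Since $\mu_r=0$ on $\{X_1=0\}$, \eqref{first} and the Paley--Zygmund and Markov inequalities show that
\[\N^*\bigl(c\le\mu_r(1)\le C,\ I_\gamma(\mu_r)\le C\bigr)\ge c\quad\text{for all }r\le1/2.\]
With probability at least $c$ this event occurs for infinitely many $r=1/n$. The measures $\mu_r$ are carried by a compact set which does not depend on $r$. So on this event a subsequence converges weakly to a non-zero measure $\mu$ with $I_\gamma(\mu)<\infty$. By Frostman's lemma the support of $\mu$ has dimension at least $\gamma$.

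As $K$ is closed, in (a) and (b) this support lies in $\Theta_K^g(A_j(1))\cap\{\ell\ge L\}$. In (c), a point $t$ of the support is a limit of times $t_n$ for which $S_{t_n}\subset z_n-r_nv+K$, with $z_n\in S_{t_n}$ and $r_n\to0$. If $S$ is continuous at $t$, then $t\in\cT_K$. This excludes only countably many $t$.

It remains to remove the assumption $\gamma<d$ in (a). Any two points of $\Theta_K^g(\cR)$ satisfy $\pm(z-z')\in K$. So the orthogonal projection along a vector outside $K$ is bi-Lipschitz on $\Theta^g_K(\cR)$, and this set has dimension at most $d-1$. What we have proved therefore forces $4-2\lambda_2(K)\le d-1$, and the assumption always holds.
\eop

\section{The Almost Sure Lower Bounds}\label{seclb}

Additional mass can destroy a cone point. We therefore look for cone points in regions which only one cluster reaches. Let $\Theta^*(A)$ be the set of $z\in A$ such that $A\cap\{\ell>\ell(z)-\delta\}\subset z+K$ for some $\delta>0$. Then
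\begin{equation}\label{sandwich}
\Theta_K^g(A)\subset\Theta^*(A)\subset\Theta_K(A),\quad\text{and }\Theta^*(A)=\Theta^g_K(A)\text{ if }H_v\subset K.
\end{equation}
Note also that $\Theta^*(A)\cap\{\ell>h\}$ is determined by $A\cap\{\ell>h\}$.

\begin{proposition}\label{lbrange}
Almost surely, $\dim\Theta^*(\cR)\ge4-2\lambda_2(K)$.
\end{proposition}
\paragraph{Proof.} Let $0<\gamma<4-2\lambda_2(K)$ and $h_0>0$, and put
\[G=\{\dim(\Theta^*(\cR)\cap\{\ell>h_0\})\ge\gamma\}.\]
Let $h\ge h_0$, and condition $\N_0$ on $\cE_h$, with $Y_h=y>0$. By the special Markov property and \eqref{basic}, the number of clusters from $\{\ell=h\}$ which meet $\{\ell>h+\sqrt y\}$ is Poisson with mean $6$. Consider those among them whose own global cone points in $\{\ell\ge h+2\sqrt y\}$ have dimension at least $\gamma$. By \eqref{scaling} their mean number $c_0$ does not depend on $y$, and by Proposition~\ref{posprob}(a) it is positive.

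With conditional probability $c_0e^{-6}$, exactly one cluster meets $\{\ell>h+\sqrt y\}$ and it is of this kind. In that case $G$ occurs. By Proposition~\ref{zeroone}, $G$ holds $\N_0$-a.e.\ on $\{Y_{h_0}>0\}$, and so a.e.\ on $\{\max_\cR\ell>h_0\}$.

This is true simultaneously for all rational $h_0>0$. We have $\max_\cR\ell>0$ a.e., because $0$ is not a cone point (see the proof of Theorem~\ref{upper}). This settles the case of $\N_0$. Under $\Pe_{\delta_0}$, the maxima of $\ell$ over the clusters form a Poisson process with intensity $12h^{-3}dh$. Choose a rational $h_0$ between the two largest, and apply the above to the highest cluster.
\eop

For a fixed time there is no such Markov property in space. We use instead the last short interval of time.

\begin{proposition}\label{lbsupport}
For each $t>0$, $\dim\Theta^*(S_t)\ge2-2\lambda_1(K)$ a.s.\ on $\{X_t\ne0\}$.
\end{proposition}
\paragraph{Proof.} It suffices to treat $\Pe=\Pe_\mu$ for an arbitrary finite $\mu$, since the Markov property at time $t/2$ then covers $\N_0$. By scaling we may take $t=1$. Fix $0<\gamma<2-2\lambda_1(K)$ and let
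\[D=\{X_1\ne0,\ \dim\Theta^*(S_1)<\gamma\}.\]
For $\ve\in(0,1)$, the cluster decomposition at time $1-\ve$ gives
\[S_1=\bigcup_{i=1}^N(y_i+\sqrt\ve\,\Sigma_i),\qquad\{y_1,\dots,y_N\}=\cA(1-\ve,\ve).\]
Given $\cF_{1-\ve}$ and $(y_i)$, the sets $\Sigma_i$ are independent copies of $S_1$ under $\N^*$. The variables $M_i=\max_{\Sigma_i}\ell$ have density $|f_1'|/2$. On $\{N\ge1\}$ label the points so that $\ell(y_1)$ is maximal. For $L\ge1$ let
\[E=\{N\ge1,\text{ and }\ell(y_i)+\sqrt\ve M_i\le\ell(y_1)+\sqrt\ve L\text{ for all }i\ge2\}.\]

We claim that, uniformly in $\ve$,
\begin{equation}\label{tight}
\Pe(\{N\ge1\}\setminus E)\le\delta(L):=C\mu(1)\int_L^\infty h^2|f_1'(h)|\,dh.
\end{equation}
On this event the cluster $i$ which contains the maximum of $\ell$ over $S_1$ has $M_i>L$, and all the other clusters lie in $y_i-\sqrt\ve M_iv+H_v$. By Mecke's formula the probability is at most
\[\frac1\ve\int_L^\infty|f_1'(h)|\,\Ee_\mu\Bigl(\int1(S_1\subset y-\sqrt\ve hv+H_v)X_{1-\ve}(dy)\Bigr)dh.\]
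To bound the inner expectation, impose the inclusion only on the cluster from time $0$ to which $y$ belongs, and use Proposition~\ref{palm}(a). This gives at most
\[\mu(1)\,E\exp\Bigl(-\int_\ve^1F_1^{H_v}(B_s/\sqrt s)\frac{ds}s\Bigr),\]
where $B$ starts at time $\ve$ from $\sqrt\ve hv$. If $2\ve h^2<1$, apply Lemma~\ref{survival} with $s_0=2\ve h^2$ and $\lambda_1(H_v)=1$ to bound the last expectation by $C\ve h^2$. Otherwise this bound is trivial. This proves \eqref{tight}.

Next let
\[G=\{N\ge1,\ \dim(\Theta_K^g(\Sigma_1)\cap\{\ell\ge L+1\})\ge\gamma\}.\]
Given $\cF_{1-\ve}$, $(y_i)$ and $(\Sigma_i)_{i\ge2}$, on $\{N\ge1\}$ this event has a probability $c(L)$ which does not depend on $\ve$. By Proposition~\ref{posprob}(b), $c(L)>0$. On $E$ only the first cluster meets $\{\ell>\ell(y_1)+\sqrt\ve L\}$, so $E\cap G\cap D=\emptyset$.

Since $X$ is continuous, $D\in\vee_{\ve>0}\cF_{1-\ve}$ up to null sets. Choose $D_\ve\in\cF_{1-\ve}$ with $\Pe(D\triangle D_\ve)\to0$. Then
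\[c(L)\Pe(D_\ve\cap E)=\Pe(D_\ve\cap E\cap G)\le\Pe(D_\ve\setminus D)\to0\quad\text{as }\ve\to0.\]
Hence $\Pe(D\cap E)\to0$. As $D\subset\{N\ge1\}$, \eqref{tight} implies $\Pe(D)\le\delta(L)$. By Corollary~\ref{exact}, $\delta(L)\to0$ as $L\to\infty$.
\eop

\begin{proposition}\label{lbtimes}
Almost surely, $\dim\cT_K\ge1\wedge(2-\lambda_1(K))$.
\end{proposition}
\paragraph{Proof.} Let $0<\gamma<1\wedge(2-\lambda_1(K))$ and $G=\{\dim\cT_K\ge\gamma\}$. If $\mu(1)=y>0$, the number of clusters alive at time $y$ under $\Pe_\mu$ is Poisson with mean $2$. Consider those whose own set $\cT_K\cap[y,2y]$ has dimension at least $\gamma$. By \eqref{scaling} and Proposition~\ref{posprob}(c), their mean number is a constant $c_0>0$. Restricting to the case of a single survivor, we get
\[\Pe_\mu(G)\ge c_0e^{-2}\quad\text{for every }\mu\ne0.\]
Let $\tau_n=\inf\{t:X_t(1)\le1/n\}$. Then $X_{\tau_n}\ne0$, and the strong Markov property gives $\Pe_\mu(G|\cF_{\tau_n})\ge c_0e^{-2}$. The $\tau_n$ increase to the extinction time, so $X$ is $\vee_n\cF_{\tau_n}$-measurable. Martingale convergence gives $\Pe_\mu(G)=1$. For $\N_0$, use the Markov property at positive rational times.
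\eop

\section{Proofs of Theorems~\ref{conethm} and \ref{times}}\label{secrest}

\paragraph{Proof of Theorem~\ref{conethm}.} Theorem~\ref{upper}(a,b) gives the upper bounds and the emptiness statements. The lower bounds, including those in (c), follow from Propositions~\ref{lbrange} and \ref{lbsupport} and from \eqref{sandwich}.
\eop

\paragraph{Proof of Theorem~\ref{times}.} (a) The cone $K$ is regular, and it lies in $H_v\cap H_{v'}$ for some linearly independent $v,v'$. So $\lambda_1(K)>1$ by Lemma~\ref{halfspace}(b). By \eqref{Fbounds}, $F_1^K\le2$, with strict inequality deep inside $K$. Hence $\lambda_1(K)\le\int F_1^Kdm<2$. Now combine Theorem~\ref{upper}(c) with Proposition~\ref{lbtimes}.

\noindent(b) By the argument of Section~\ref{secsmooth}, if $S_t\ne\emptyset$ and $\conv(S_t)$ is not smooth, then $\overline\Theta_K(S_t)\ne\emptyset$ for one of countably many wedges $K$ with $\lambda_1(K)>1$. By Theorem~\ref{upper}(c) these times lie in a countable union of sets of dimension less than $1$, which is Lebesgue null.

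Conversely, $\conv(S_t)$ is not smooth if $t\in\cT_K$ for $K=H_v\cap H_{v'}$ with $v,v'$ linearly independent. By (a) it remains to show that $\limsup\lambda_1(H_v\cap H_{v'})\le1$ as $v'\to v$. A compact subset of the interior of $H_v$ lies in $H_{v'}$ for $v'$ near $v$. Since $\N_y(X_1\ne0)<\infty$, it follows that for every $\delta>0$,
\[\limsup_{v'\to v}F_1^{H_v\cap H_{v'}}(y)\le f_1(v\cdot y-\delta).\]
The continuity of $f_1$ now shows that $F_1^{H_v\cap H_{v'}}\to F_1^{H_v}$ boundedly and pointwise. Use the minimizer for $H_v$ as a test function to conclude.
\eop

\section{Proof of Theorem~\ref{planar}}\label{secplanar}

(a) The cases $\alpha<\pi$ and $\alpha=\pi$ are Lemma~\ref{halfspace}(b) and Corollary~\ref{exact}. If $\alpha>\pi$, then $K_\alpha=H_v\cup H_{v'}$ with $v,v'$ linearly independent, and so
\[F_j^{K_\alpha}(y)\le f_j(v\cdot y)\wedge f_j(v'\cdot y).\]
The right side is strictly less than $f_j(v\cdot y)$ on the non-empty open set $\{v'\cdot y>v\cdot y>0\}$, where $\phi_j(v\cdot y)>0$. Using $\phi_j(v\cdot y)$ as a test function, we get $\lambda_j(K_\alpha)<j$.

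\medskip\noindent(b) Let $F=F_2^{K_\alpha}$, and use polar coordinates in which the interior of $K_\alpha$ is $D=\{0<\theta<\alpha\}$. The function $F$ solves $\Delta F=F^2$ in $D$ (Chapters V and VI of \cite{leg99}). In the plane $\N_y(x\in\cR)=4|x-y|^{-2}$ (Theorem 1.3 of \cite{dip89}), so $F\ge4\dist(\cdot,D^c)^{-2}$. By \eqref{scaling}, $F(y)=|y|^{-2}\omega(\theta)$, where
\[\omega''=\omega^2-4\omega,\qquad\omega>0,\qquad\omega(0+)=\omega(\alpha-)=\infty.\]

Let $w=\min\omega$. At the minimum $\omega''\ge0$, so $w\ge4$. In fact $w>4$, since otherwise $\omega$ would be constant. Thus $\omega$ is strictly convex, and $(\omega')^2=P(\omega)$ with $P$ as in \eqref{angle}. Integrating on each side of the minimum gives
\[\alpha=2\int_w^\infty\frac{dx}{\sqrt{P(x)}}=2\int_1^\infty\Bigl(\tfrac23w(u^3-1)-4(u^2-1)\Bigr)^{-1/2}du.\]
The last expression is strictly decreasing in $w$ and equals $\pi$ at $w=6$. So $w$ is the unique solution of \eqref{angle} in $(4,6)$, and $g>0$. Note also that $\omega(\theta)\sim6\theta^{-2}$ as $\theta\downarrow0$, and symmetrically at $\alpha$.

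We look for an eigenfunction of the form $\phi(y)=|y|^a\chi(\theta)$. Such a function satisfies
\begin{equation}\label{planeeig}
\cL\phi-F\phi=-\frac a2\phi
\end{equation}
provided that
\begin{equation}\label{lame}
\chi''=(2\omega-a^2)\chi.
\end{equation}
Since $(\omega-2)/6$ is a Weierstrass function, \eqref{lame} is Lam\'e's equation of order three. We solve it by Hermite's method of finding the product of two solutions (Section 23.7 of \cite{ww27}).

Let $a\ge3$ and write $Q=Q_a$. Then $b_1,b_2\ge0$, $b_0>0$, and $b_0b_2\ge(a^2-1)b_1b_2\ge b_1^2/4$. So $Q>0$ on $[0,\infty)$ and $\kappa_a\ge ab_0>0$. We have the polynomial identity
\begin{equation}\label{poly}
PQ'''+\tfrac32P'Q''+\tfrac12P''Q'=4(2x-a^2)Q'+4Q.
\end{equation}
Indeed, the coefficient of $x^3$ is $28$ on both sides, and the coefficients of $x^2$, $x$ and $1$ give
\[10b_2-108=20b_2-12a^2,\qquad2b_1-32b_2=12b_1-8a^2b_2,\qquad4g-4b_1=4b_0-4a^2b_1.\]
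These are the definitions of $b_2$, $b_1$ and $b_0$.

Put $R(\theta)=Q(\omega(\theta))$. Since $(\omega')^2=P(\omega)$ and $\omega''=\frac12P'(\omega)$, \eqref{poly} says that
\[R'''=4(2\omega-a^2)R'+4\omega'R.\]
It follows that $\frac12RR''-\frac14(R')^2-(2\omega-a^2)R^2$ is constant. This expression is the value at $x=\omega$ of the polynomial
\[\tfrac12Q\bigl(PQ''+\tfrac12P'Q'\bigr)-\tfrac14P(Q')^2-(2x-a^2)Q^2.\]
That polynomial is therefore constant, and its value at $x=0$ is $\kappa_a^2$. Equivalently,
\[(\sqrt R)''=(2\omega-a^2)\sqrt R+\kappa_a^2R^{-3/2}.\]
Direct differentiation now shows that \eqref{lame} is solved by
\[\chi(\theta)=\sqrt{R(\theta)}\,\sin\Bigl(\kappa_a\int_0^\theta\frac{d\theta'}{R(\theta')}\Bigr).\]

Let $\Psi(a)=\kappa_a\int_0^\alpha R^{-1}d\theta$. This is the left side of \eqref{quant}. Suppose that $\Psi(a)=\pi$. Then $\chi>0$ on $(0,\alpha)$. As $R\sim216\,\theta^{-6}$, we have $\chi=O(\theta^4)$ at $0$, and likewise $\chi=O((\alpha-\theta)^4)$ at $\alpha$. Hence $\int_D(1+F)\phi^2dm<\infty$. Lemma~\ref{ground} and \eqref{planeeig} give $a=2\lambda_2(K_\alpha)$. In particular \eqref{quant} has at most one root $a\ge3$.

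To see that a root exists, note that $\Psi$ is continuous on $[3,\infty)$. For $a=3$ we have $Q=x^3+g$ and $\kappa_3=3g$, and
\[\frac d{d\theta}\Bigl(\theta-\arctan\frac{\omega'}{2\omega}\Bigr)=1-\frac{2(\omega\omega''-(\omega')^2)}{4\omega^2+(\omega')^2}=1-\frac{\omega^3-2g}{\omega^3+g}=\frac{3g}{\omega^3+g}.\]
The ratio $\omega'/\omega$ runs from $-\infty$ to $\infty$, so $\Psi(3)=\alpha-\pi<\pi$. As $a\to\infty$ we have $R/b_0\to1$ pointwise and $\kappa_a/b_0\ge a$, so $\Psi(a)\to\infty$ by Fatou's lemma. Thus there is a root $a>3$. It equals $2\lambda_2(K_\alpha)$, which is less than $4$ by part (a). Theorem~\ref{conethm}(a) gives the dimension $4-a$.
\eop

\begin{thebibliography}{99}
\bibitem{aw97} R. Abraham and W. Werner. Avoiding-probabilities for Brownian snakes and super-Brownian motion. {\it Electron. J. Probab.} 2, 1997.
\bibitem{ae19} Y. Alexander and R. Eldan. Cone points of Brownian motion in arbitrary dimension. {\it Ann. Probab.} 47, 2019. arXiv:1805.01958.
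\bibitem{bur85} K. Burdzy. Brownian paths and cones. {\it Ann. Probab.} 13, 1985.
\bibitem{chm89} M. Cranston, P. Hsu and P. March. Smoothness of the convex hull of planar Brownian motion. {\it Ann. Probab.} 17, 1989.
\bibitem{dip89} D. Dawson, I. Iscoe and E. Perkins. Super-Brownian motion: path properties and hitting probabilities. {\it Probab. Theory Related Fields} 83, 1989.
\bibitem{dp91} D. Dawson and E. Perkins. Historical processes. {\it Mem. Amer. Math. Soc.} 93, 1991.
\bibitem{dmrz13} E. Dumonteil, S. Majumdar, A. Rosso and A. Zoia. Spatial extent of an outbreak in animal epidemics. {\it Proc. Natl. Acad. Sci. USA} 110, 2013.
\bibitem{eld14} R. Eldan. Volumetric properties of the convex hull of an $n$-dimensional Brownian motion. {\it Electron. J. Probab.} 19, 2014.
\bibitem{eva85} S. Evans. On the Hausdorff dimension of Brownian cone points. {\it Math. Proc. Cambridge Philos. Soc.} 98, 1985.
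\bibitem{hp19} T. Hughes and E. Perkins. On the boundary of the zero set of super-Brownian motion and its local time. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.
\bibitem{kal13} O. Kallenberg. Local conditioning in Dawson--Watanabe superprocesses. {\it Ann. Probab.} 41, 2013.
\bibitem{leg87} J.-F. Le Gall. Mouvement brownien, c\^ones et processus stables. {\it Probab. Theory Related Fields} 76, 1987.
\bibitem{leg95} J.-F. Le Gall. The Brownian snake and solutions of $\Delta u=u^2$ in a domain. {\it Probab. Theory Related Fields} 102, 1995.
\bibitem{leg99} J.-F. Le Gall. {\it Spatial Branching Processes, Random Snakes and Partial Differential Equations.} Birkh\"auser, 1999.
\bibitem{mmp17} C. Mueller, L. Mytnik and E. Perkins. On the boundary of the support of super-Brownian motion. {\it Ann. Probab.} 45, 2017.
\bibitem{mp19} L. Mytnik and E. Perkins. The dimension of the boundary of super-Brownian motion. {\it Probab. Theory Related Fields} 174, 2019. arXiv:1711.03486.
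\bibitem{per02} E. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In {\it Lecture Notes in Math.} 1781. Springer, 2002.
\bibitem{sch14} R. Schneider. {\it Convex Bodies: The Brunn--Minkowski Theory.} Second edition. Cambridge University Press, 2014.
\bibitem{shi85} M. Shimura. Excursions in a cone for two-dimensional Brownian motion. {\it J. Math. Kyoto Univ.} 25, 1985.
\bibitem{ver95} J. Verzani. Cone paths for the planar Brownian snake. {\it Probab. Theory Related Fields}, 1990s.
\bibitem{ver96} J. Verzani. On the convex hull of planar Brownian snake. {\it Ann. Probab.} 24, 1280--1299, 1996.
\bibitem{ww27} E. Whittaker and G. Watson. {\it A Course of Modern Analysis.} Fourth edition. Cambridge University Press, 1927.
\end{thebibliography}
\end{document}
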